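\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Uch}{Uch}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Tr}{Tr}
\newcommand{\G}{\mathbf G}\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}\newcommand{\bH}{\mathbf H}\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}
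\newcommand{\bS}{\mathbf S}\newcommand{\bT}{\mathbf T}\newcommand{\bU}{\mathbf U}
\newcommand{\cP}{\mathcal P}\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathbb F}\newcommand{\C}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\sH}{\mathscr H}\newcommand{\sA}{\mathscr A}
\newcommand{\wt}{\widetilde}\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,label=\textup{(\alph*)}}
\numberwithin{equation}{section}
\title{Functorial cuspidal models and the pinned Jordan decomposition
for finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider a connected reductive group over a finite field of characteristic
at least five. Arote and Mishra proved that a rational pinning determines a
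Jordan decomposition of its characters which takes values in the full dual
centralizers and commutes with Harish--Chandra induction. We give a short
deduction of their theorem from the classical theory for groups with
connected centre. A quotient of two determinant lines in Deligne--Lusztig
cohomology provides, in each diagonal orbit of cuspidal characters, a
representation that is functorial in the pinned group. Explicit intertwining
operators then identify the Harish--Chandra endomorphism algebras on the two
sides. Their formulas do not depend on the ambient group, so they are
compatible with all Levi inclusions.
\end{abstract}
\begingroup\small\tableofcontents\endgroup

\section{Introduction}

Throughout, $\G$ is a connected reductive group over the field $\F_q$ of
characteristic $p\geq5$, $F$ is its Frobenius map, and $G=\G^F$. A semisimple
element $s$ of the finite dual group $G^*$ labels a rational Lusztig series
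$\E(G,s)$. Its centralizer $\bH=C_{\G^*}(s)$ may be disconnected. We denote
by $\Uch(H)$ the set of irreducible characters of $H=\bH^F$ lying over a
unipotent character of $H^\circ=(\bH^\circ)^F$.

For groups with connected centre, Lusztig \cite{L84} constructed a bijection
between $\E(G,s)$ and $\Uch(H)$, and Digne and Michel \cite{DM} singled out a
natural one. In general the method of regular embeddings matches only orbits
of characters \cite{L88}. Arote and Mishra matched the individual characters,
coherently for all Levi subgroups \cite[Theorem~1.1]{AM}. We give a short
proof of their theorem.

\begin{theorem}[Pinned Jordan decomposition]\label{thm:main}
Fix a global normalization as in Definition~\ref{def:norm}. One such choice
serves for all groups over $\F_q$. Each rational pinning $\cP$ of $\G$ then
determines bijections
\[
 J^G_{s,\cP}\colon\E(G,s)\longrightarrow\Uch(H)
 \qquad(s\in G^*\text{ semisimple})
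\]
with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\bM$ be an $F$-stable Levi factor of an $F$-stable parabolic
$\bP$, with inherited pinning $\cP_M$ and dual pair $\bM^*\subset\bP^*$. For
$s\in M^*$ put $\bH_M=C_{\bM^*}(s)$ and $\bP_H=C_{\bP^*}(s)$. Then
\[
 J^G_{s,\cP}\circ R^G_{M\subset P}=R^H_{H_M\subset P_H}\circ J^M_{s,\cP_M}
 \quad\text{on }\mathbb Z\E(M,s),
\]
compatibly with induction in stages.
\item If $\pi=J^G_{s,\cP}(\rho)$ and $\bS\ni s$ is an $F$-stable maximal
torus of $\G^*$, then
\[
 \rho(1)=\frac{|G|_{p'}}{|H|_{p'}}\,\pi(1),\qquad
 \ip{R^\G_\bS(s)}{\rho}_G
 =\epsilon_\G\epsilon_{\bH^\circ}\ip{R^\bH_\bS(1)}{\pi}_H .
\]
Here $R^\bH_\bS(1)=\Ind_{H^\circ}^HR_\bS^{\bH^\circ}(1)$, and $\epsilon$ is
$-1$ to the power of the $\F_q$-rank.
\item The bijections are equivariant for all pinned isomorphisms, in
particular for field and graph automorphisms and permutations of factors.
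\item For $a\in\G_\ad^F$ one has
$J^G_{s,\Ad(a)\cP}(\rho)=J^G_{s,\cP}(\rho)\otimes\chi_{a,s}^{-1}$, with
$\chi_{a,s}$ the character of $H/H^\circ$ defined in \eqref{eq:chi}.
\end{enumerate}
\end{theorem}

The proof in \cite{AM} selects a character in each cuspidal diagonal orbit by
generalized Gelfand--Graev calculations, family by family. It then removes
the obstructions to a coherent choice of Hecke algebra isomorphisms, type by
type, using Malle's stabilizer theorem and Sp\"ath's equivariant Jordan
decomposition \cite{Sp}. A categorical approach is due to Lusztig and Yun
\cite{LY}, and was developed by Solleveld \cite{So} and Eteve \cite{Et}.
Eteve's equivalence has an endoscopic group as its target, depends only on a
pinning, and respects automorphisms and Deligne--Lusztig induction. That
approach yields more than a bijection, but it needs Soergel bimodules and
categorical centres or traces.

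We use none of these results. Like \cite{AM}, we start from the classical
theory for connected centre, and so rely on Lusztig's classification.
Section~\ref{sec:classical} states what is quoted from it. We also use the
basic convolution formalism for sheaves on Bruhat cells. Individual root
systems appear only in the proofs of Lemmas~\ref{lem:test}
and~\ref{lem:labels}.

\paragraph{From a cuspidal character to a functorial model.}
If the centre is connected, a cuspidal character occurs with multiplicity
$\pm1$ in a suitable Deligne--Lusztig character, and so does a Whittaker
character. The symmetries that we need act on the underlying cohomology only
up to scalars. These scalars cancel in the quotient of the determinants of
the two multiplicity spaces. For an arbitrary centre this produces a
representation in each cuspidal diagonal orbit, together with an action of
pinned isomorphisms (Theorem~\ref{thm:model}).

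\paragraph{From models to Levi compatibility.}
The Tits lifts of relative Weyl group elements are pinned isomorphisms
between Levi subgroups, so they act on these models. The intertwining
operators are therefore given by a closed formula, \eqref{eq:Theta}, which is
the same in every ambient group. No choices remain to be reconciled.

\paragraph{Sources of the method.}
Lusztig's multiplicity-one elements \cite{L02} were applied to extensions of
unipotent characters in \cite{DuM}. Determinants and roots of Frobenius
eigenvalues are used for that purpose in \cite{AM}. Rigidifying convolution
by a Whittaker model is an idea of \cite{LY}. Cyclic shifts come from
\cite{DL,BM}, and related changes of Borel subgroup are studied in
\cite{BDR,Ka}. What we add is the combination of these devices in
Theorem~\ref{thm:model}, and its use in \eqref{eq:Theta}. For simple groups
that theorem is close to the cuspidal case of condition $A(\infty)$ of
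Cabanes and Sp\"ath, see \cite{Sp}. Extensions to pinned stabilizers,
obtained type by type, also appear in \cite[\S5]{EJD}. Formula
\eqref{eq:Theta} imitates the normalization of intertwining operators over
local fields \cite[\S2.3]{Ar}. The crossed products of
Section~\ref{sec:algebras} are variants of those in \cite{AM}, and
Lemma~\ref{lem:labels} adapts an argument of Jay Taylor recorded there.

\paragraph{Organization of the proof.}
Sections~\ref{sec:notation} and~\ref{sec:classical} contain the conventions
and the quoted results. Part~\ref{part:cusp} constructs the models.
Part~\ref{part:HC} computes the two endomorphism algebras and deduces
Theorem~\ref{thm:main}.

\section{Notation and conventions}\label{sec:notation}

Bold letters denote algebraic groups defined over $\F_q$, and the
corresponding italic letters their groups of rational points. All Frobenius
maps are written $F$. We put ${}^gx=gxg^{-1}$ and
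${}^\sigma\rho=\rho\circ\sigma^{-1}$.

\paragraph{Pinnings.}
A rational pinning is a triple $\cP=(\bB,\bT,\{x_\alpha\})$, indexed by the
simple roots, with $\bB,\bT$ stable under $F$ and
$Fx_\alpha(c)=x_{F\alpha}(c^q)$. By an \emph{isomorphism} of reductive groups
we mean a composite of bijective homomorphisms commuting with $F$ and of
their inverses. Bijective homomorphisms are universal homeomorphisms, so
isomorphisms transport \'etale sheaves. An isomorphism $\sigma$ is
\emph{pinned} if $\sigma\bT=\bT'$ and
$\sigma x_\alpha(c)=x'_{\sigma\alpha}(c^{p^{e(\alpha)}})$ for some integers
$e(\alpha)$. Any isomorphism carries $\cP$ to a unique rational pinning for
which it is pinned. A pinned $\sigma$ acts on the dual side by $\sigma^\vee$,
the inverse of its dual.

Let $W$ be the Weyl group and $n_y$ the Tits lift of $y\in W$. It lies in $G$
if $y\in W^F$, and $\sigma(n_y)=n_{\sigma y}$ for pinned $\sigma$. By
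\cite[\S9.3]{Spr} and \cite[Lemma~2.1.A]{LS},
\begin{gather}
 \Ad(n_y)\circ x_\alpha=x_{y\alpha}
   \quad\text{if $\alpha$ and $y\alpha$ are simple},\label{eq:Tits1}\\
 n_{y'}n_y=n_{y'y}\prod_{\alpha>0,\ y\alpha<0,\ y'y\alpha>0}\alpha^\vee(-1).
   \label{eq:Tits2}
\end{gather}

\paragraph{Walls.}
A \emph{split Levi subgroup} $\bL$ is an $F$-stable Levi factor of an
$F$-stable parabolic $\bP=\bL\bU$. It is the centralizer of the maximal split
torus $\mathbf A$ of its centre. We write $e_U$ for the averaging idempotent
of $U$, so that $R_L^GV=\C[G]e_U\otimes_LV$. A \emph{wall} of $\bL$ is a split
Levi subgroup $\bM$ minimal among those properly containing $\bL$. Walls
correspond to the root hyperplanes in $X_*(\mathbf A)\otimes\mathbb R$, and
$F$-stable parabolics with Levi factor $\bL$ correspond to the chambers. If
$N_M(\bL)/L$ is nontrivial, it is generated by the \emph{reflection} in $\bM$.

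\paragraph{Regular embeddings.}
Let $\bD\to\bT_\ad$ be a surjection of tori over $\F_q$ whose kernel is a
torus, for instance the identity. Then $\wt\G=\G\rtimes\bD$ has connected
centre and $\wt G\to\G_\ad^F$ is onto. For a Levi subgroup $\bL\supset\bT$
put $\wt\bL=\bL\rtimes\bD$. The kernel of $\wt\G^*\to\G^*$ is the central
torus $\bD^*$, and $z\mapsto\hat z$ identifies $D^*$ with $\Irr(\wt G/G)$.

Let $\tilde s\in\wt G^*$ lift $s$. Its centralizer maps onto $\bH^\circ$
with kernel $\bD^*$, and we identify the unipotent characters of these two
groups. The map $h\mapsto z_h={}^h\tilde s\,\tilde s^{-1}$ embeds $H/H^\circ$
in $D^*$. For $a\in\G_\ad^F$ with lift $\tilde a\in\wt G$ we put, as in
\cite{AM},
\begin{equation}\label{eq:chi}
 \chi_{a,s}(h)=\hat z_h(\tilde a)^{-1}\qquad(h\in H).
\end{equation}

\section{Classical results and the normalization}\label{sec:classical}

\begin{theorem}[Connected centre]\label{thm:cc}
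For groups with connected centre there are bijections
$j_s\colon\E(G,s)\to\Uch(H)$, compatible with $G^*$-conjugation of $s$, such
that:
\begin{enumerate}
\item $j_s(R_\bS^\G(s))=\epsilon_\G\epsilon_\bH R_\bS^\bH(1)$, and $j_s$
divides all degrees by $|G|_{p'}/|H|_{p'}$;
\item the $j_s$ commute with Harish--Chandra induction;
\item $\tau$ is cuspidal if and only if $j_s(\tau)$ is cuspidal and the
centres of $\bH$ and $\G^*$ have the same maximal split torus;
\item on cuspidal characters, the $j_s$ commute with pinned isomorphisms and
with inflation from the quotient by a central torus, and
$j_{zs}(\tau\otimes\hat z)=j_s(\tau)$ for $z\in Z(\G^*)^F$.
\end{enumerate}
\end{theorem}
See \cite[4.23]{L84} and \cite[Theorem~7.1]{DM} for the bijections,
\cite[\S4.7]{GM} for (b), and \cite[Theorem~3.2.22]{GM} for (c). Equivariance
under isomorphisms comes from the uniqueness statement of Digne and Michel;
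see \cite[Theorem~3.1]{CS} and \cite[Theorem~6.2]{SFTV}.

The constituents of a representation $X$ are labelled by the simple
$\End(X)$-modules: $\chi_\phi$ is the constituent with
$\Hom(\chi_\phi,X)\simeq\phi$. Let $R$ be a restriction, induction or
Harish--Chandra induction functor, and $E$ a simple $\End(RX)$-module.
Applying $R$ to $X=\bigoplus\chi_\phi\otimes\phi$ gives
\begin{equation}\label{eq:mult}
 \ip{R\chi_\phi}{\chi_E}=[E:\phi],
\end{equation}
the multiplicity of $\phi$ in $E$ viewed as a module over $\End(X)$.

\begin{theorem}[{Howlett--Lehrer \cite{HL}, \cite[Chapter~10]{Ca}}]
\label{thm:HL}
Let $V$ afford a cuspidal character $\tau$ of a split Levi subgroup $L$, and
let $W(\tau)$ be the stabilizer of $\tau$ in $N_G(\bL)/L$. Then
$\End_G(R_L^GV)$ is a direct sum of lines indexed by $W(\tau)$. The line of
$nL$ consists of the maps $x\otimes v\mapsto xn^{-1}e_U\otimes Sv$ with
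$Sl={}^nl\,S$ for $l\in L$.

If $W(\tau)$ contains the reflection $r$ in a wall $\bM$, then $R_L^M\tau$
has two constituents; let $q_r\geq1$ be the ratio of their degrees. Suppose
that the reflections with $q_r>1$ generate $W(\tau)$. Then $\End_G(R_L^GV)$
is the Iwahori--Hecke algebra of $W(\tau)$, with the simple reflections
determined by $\bP$. Its generator $T_r$ lies on the line of $r$ and has
eigenvalues $q_r,-1$. Moreover $\chi_\phi(1)=\dim(R_L^GV)/c_\phi$, where
$c_\phi$ is the Schur element.
\end{theorem}
Since $q_r>1$, no other multiple of $T_r$ has eigenvalues $q_r,-1$. Thus
\emph{$T_r$ is determined by its line}.

The \emph{exceptional pairs} of Weyl group characters are
$\{\phi_{512,11},\phi_{512,12}\}$ in type $E_7$, and
$\{\phi_{4096,11},\phi_{4096,12}\}$ and $\{\phi_{4096,26},\phi_{4096,27}\}$
in type $E_8$.

\begin{theorem}[{Lusztig \cite[\S5]{L76}, \cite[4.23, Chapter~8]{L84}}]
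\label{thm:unip}
If $u$ is a cuspidal unipotent character of a split Levi subgroup $L$, then
$W(u)=N_G(\bL)/L$. This is a Weyl group. It contains a reflection in every
wall, with $q_r>1$, and acts simply transitively on the chambers. A component
of type $E_7$ or $E_8$ arises only from the principal series of a factor of
that type. The two unipotent characters labelled by an exceptional pair have
equal multiplicities in every Deligne--Lusztig character.
\end{theorem}

\begin{theorem}[{\cite[5.4.8, 6.2.9, 6.3.6]{GP}}]\label{thm:weyl}
In an irreducible Weyl group of rank at least two, suppose that two distinct
irreducible characters agree on all proper parabolic subgroups. Then they
form an exceptional pair or are the characters of degree two in type $G_2$.
\end{theorem}

Call an adjoint group \emph{$F$-simple} if $F$ permutes its simple factors
transitively. Write $\bT_v$ for a maximal torus of type $v$.

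\begin{lemma}[Test orbits]\label{lem:test}
Let $u$ be a cuspidal unipotent character of an $F$-simple adjoint group.
The Weyl group contains an orbit $\cO$ of $F$, stable under all diagram
automorphisms commuting with $F$, such that $\ip{R_{\bT_v}(1)}{u}=\pm1$ for
$v\in\cO$.
\end{lemma}
\begin{proof}
The tori of types $v$ and $F(v)$ are rationally conjugate. For a simple
group, Lusztig gives an element $v$ with multiplicity $\pm1$
\cite[2.13--2.15]{L02}. If the group is twisted, the diagram automorphisms
commuting with $F$ are powers of $F$, and the orbit of $v$ will do.

The split types having both a diagram symmetry and a cuspidal unipotent
character are $E_6$ and $D_{m^2}$ with $m$ even. In $E_6$ and $D_4$ any
Coxeter element has the required multiplicity \cite{L76}. We obtain an
invariant one by multiplying the simple reflections at even distance from
the branch node, and then those at odd distance. In $D_{m^2}$ with $m\geq4$,
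Lusztig's element is a product of negative cycles of lengths
$1,3,\dots,2m-1$. Place the cycle of length one on the last coordinate. The
element then commutes with the sign change that induces the diagram symmetry.

If there are $n$ simple factors, choose $v$ for the first factor and $F^n$,
and take the orbit of $(v,1,\dots,1)$. It is stable because a diagram
automorphism commuting with $F$ preserves the first factor after composition
with a power of $F$.
\end{proof}

\begin{definition}\label{def:norm}
The bijections $j_s$, the usual identifications of roots of unity in duality,
and an isomorphism $\C\simeq\overline{\mathbb Q}_\ell$ are fixed throughout.
A \emph{global normalization} consists of a nontrivial character $\psi_p$ of
$\F_p$ and of one test orbit for each isomorphism class of pairs in
Lemma~\ref{lem:test}. By its stability, this orbit is unambiguously defined
for every member of the class. Roots of complex numbers are always principal
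roots.
\end{definition}

For a pinned group with $\bB=\bT\bU_0$, let $\psi$ be the character of $U_0$
obtained by applying $\psi_p\circ\Tr_{\F_q/\F_p}$ to the sum of the simple
root coordinates. It is nondegenerate, and pinned isomorphisms preserve it.
If the centre is connected, then by \cite[\S10]{DL}
\begin{equation}\label{eq:GG}
 \ip{\Ind_{U_0}^G\psi}{R_{\bT_w}^\G(\theta)}=(-1)^{|w|}
\end{equation}
for all $w$ and $\theta$, where $|w|$ is the length of $w$.

\part{Cuspidal models}\label{part:cusp}

\section{Cyclic shifts on Deligne--Lusztig cohomology}\label{sec:shifts}

In this section $\G$ is pinned and has connected centre. All isomorphisms are
constructed only up to a nonzero scalar, and $\sim$ means equality up to such
a scalar.

Identify the points of $\bT^*$ with the Kummer local systems on $\bT$, and
let $W$ and $F$ act on the latter by direct image. For such a system
$\lambda$, let $\Phi_\lambda$ be the set of roots $\alpha$ for which
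$(\alpha^\vee)^*\lambda$ is trivial. As the centre is connected, the
stabilizer $W_\lambda$ is the Weyl group of $\Phi_\lambda$. Regard a pair
$(w,\lambda)$ as an \emph{arrow} $w\colon\lambda\to w\lambda$, and put
\[
 \nu(w)=\#\{\alpha\in\Phi_\lambda:\alpha>0,\ w\alpha<0\}.
\]
Then $\nu(w)=\nu(w^{-1})=\nu(Fw)$. Also $\nu(xy)\leq\nu(x)+\nu(y)$, with
equality if $|xy|=|x|+|y|$. On $W_\lambda$, the function $\nu$ is the Coxeter
length. Call $w$ \emph{minimal} if $\nu(w)=0$. Composing with a minimal arrow
does not change $\nu$, and two members of a $W$-orbit are joined by exactly
one minimal arrow.

Let $\mathcal D(\lambda,\mu)$ be the derived category of complexes on $\G$
that are $(\bB,\lambda)$-equivariant on the left and $(\bB,\mu)$-equivariant
on the right \cite[\S\S2--3]{LY}. The convolution $\cK*\cK'$ is obtained by
integrating $\cK(x)\otimes\cK'(x^{-1}g)$ over $x\in\G/\bB$. For an arrow
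$w\colon\lambda\to w\lambda$, let $\Delta_w\in\mathcal D(w\lambda,\lambda)$
be the equivariant rank-one local system on $\bB w\bB$, shifted by $|w|$ and
extended by zero. It is unique up to isomorphism, and its endomorphisms are
scalars. We have $F_*\Delta_w\simeq\Delta_{Fw}$.

\begin{lemma}\label{lem:conv}
If $\nu(xy)=\nu(x)+\nu(y)$, then $\Delta_x*\Delta_y\simeq\Delta_{xy}$.
\end{lemma}
\begin{proof}
If $|xy|=|x|+|y|$, this holds because
$\bB x\bB\times^\bB\bB y\bB\to\bB xy\bB$ is an isomorphism. In general write
$x=x'r$ with $r$ simple and $|x'|<|x|$. The inequalities
\[
 \nu(xy)\leq\nu(x')+\nu(ry)\leq\nu(x')+\nu(r)+\nu(y)
\]
are equalities. By induction on $|x|$ we may therefore assume $x=r$ and
$|ry|<|y|$. Then $\nu(y)=\nu(r)+\nu(ry)$, which together with the hypothesis
gives $\nu(r)=0$. Since $\Delta_y\simeq\Delta_{r^{-1}}*\Delta_{ry}$, it
suffices to show that $\Delta_r*\Delta_{r^{-1}}\simeq\Delta_1$. This complex
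is supported on $\bB\cup\bB r\bB$. Its stalk at $n_r$ is the compactly
supported cohomology of $\mathbb G_m$ with coefficients in a Kummer system,
which is nontrivial because $\nu(r)=0$. This stalk therefore vanishes. The
stalk at $1$ is $H_c^*(\mathbb A^1)[2]$, a line in degree zero.
\end{proof}

Let $\cK_i\in\mathcal D(\lambda_{i-1},\lambda_i)$ for $1\leq i\leq m$, with
$\lambda_m=F\lambda_0$. The complex
\begin{equation}\label{eq:kernel}
 \cK_1(g_0^{-1}g_1)\otimes\cK_2(g_1^{-1}g_2)\otimes\dots\otimes
 \cK_m(g_{m-1}^{-1}F(g_0))
\end{equation}
on $\G^m$ descends to $(\G/\bB)^m$, because the two twists in each variable
cancel. Its cohomology $\HH(\cK_1,\dots,\cK_m)$ is a graded $G$-module, by
left translation. Integrating out a variable $g_i$ with $i>0$, by proper base
change and the projection formula, replaces $\cK_i,\cK_{i+1}$ with
$\cK_i*\cK_{i+1}$. The rotation
$(g_0,\dots,g_{m-1})\mapsto(g_1,\dots,g_{m-1},F(g_0))$ is a $G$-equivariant
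universal homeomorphism. It gives an isomorphism
\begin{equation}\label{eq:rot}
 \HH(\cK_1,\dots,\cK_m)\simeq\HH(\cK_2,\dots,\cK_m,F_*\cK_1),
\end{equation}
natural in the $\cK_i$.

A \emph{loop} is an arrow $w\colon F\lambda\to\lambda$. For a loop put
$\HH_w=\HH(\Delta_w)$. Up to the shift by $|w|$, this is the compactly
supported cohomology of the Deligne--Lusztig variety of $w$ with coefficients
given by $\lambda$. So if $\theta$ is the character of $\bT^{wF}$ attached
to $\lambda$, then
\begin{equation}\label{eq:euler}
 \sum_i(-1)^i\,\HH^i_w=(-1)^{|w|}R^\G_{\bT_w}(\theta).
\end{equation}
Suppose that $w=xy$ and $w'=yF(x)$ satisfy $\nu(w)=\nu(w')=\nu(x)+\nu(y)$.
Lemma~\ref{lem:conv} and \eqref{eq:rot} give the \emph{shift}
\[
 c_x\colon\HH_w\simeq\HH(\Delta_x,\Delta_y)\simeq
 \HH(\Delta_y,\Delta_{Fx})\simeq\HH_{w'} .
\]
It is well defined up to a scalar, since each $\Delta$ has only scalar
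automorphisms.

\begin{lemma}[Coherence up to scalars]\label{lem:shift}\leavevmode
\begin{enumerate}
\item Suppose that $\nu$ takes the value $\nu(x_1)+\nu(x_2)+\nu(y)$ on each of
the loops $x_1x_2y$, $x_2yF(x_1)$ and $yF(x_1x_2)$. Then
$c_{x_1x_2}\sim c_{x_2}c_{x_1}$.
\item Let $z\in Z(\G^*)^\circ$ be fixed by $F$, and let $zw$ be the loop $w$
based at $z\lambda$. There are graded isomorphisms
$t_z\colon\HH_w\to\HH_{zw}$ with $t_z\,g=\hat z(g)^{-1}g\,t_z$ for $g\in G$,
such that $t_{z'}t_z\sim t_{z'z}$ and $t_zc_x\sim c_xt_z$.
\item A pinned isomorphism $\sigma$ gives graded isomorphisms
$\sigma_*\colon\HH_w\to\HH_{\sigma w}$ with $\sigma_*g=\sigma(g)\sigma_*$,
such that $(\sigma'\sigma)_*\sim\sigma'_*\sigma_*$,
$\sigma_*c_x\sim c_{\sigma x}\sigma_*$ and
$\sigma_*t_z\sim t_{\sigma^\vee z}\sigma_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By subadditivity, $\nu$ is additive on all consecutive factors of the
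three products. Lemma~\ref{lem:conv} thus identifies the three modules,
uniquely up to scalars, with
\[
 \HH(\Delta_{x_1},\Delta_{x_2},\Delta_y),\qquad
 \HH(\Delta_{x_2},\Delta_y,\Delta_{Fx_1}),\qquad
 \HH(\Delta_y,\Delta_{Fx_1},\Delta_{Fx_2}).
\]
Rotations commute with the projections that forget an integrated variable.
Hence $c_{x_1}$ and $c_{x_2}$ are each induced by the rotation of
$(\G/\bB)^3$, and $c_{x_1x_2}$ is induced by its square.

(b) The element $z$ defines an $F$-stable Kummer system on the torus
$\G/[\G,\G]$. Let $\mathcal Z$ be its pullback to $\G$. As $\mathcal Z$ is
multiplicative, tensoring with it commutes with convolution, and
$\Delta_w\otimes\mathcal Z\simeq\Delta_{zw}$. Tensoring every $\cK_i$ with
$\mathcal Z$ tensors \eqref{eq:kernel} with $\mathcal Z(g_0^{-1}F(g_0))$. This
is a constant sheaf of rank one on $(\G/\bB)^m$, and $G$ acts on its sections
by $\hat z$. A trivialization of it defines $t_z$. Trivializations on a
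connected variety are unique up to a scalar, which gives both relations.

(c) Apply transport of structure and $\sigma_*\Delta_w\simeq\Delta_{\sigma w}$.
\end{proof}

\section{Functorial models of cuspidal characters}\label{sec:models}

\begin{theorem}[Functorial models]\label{thm:model}
Let $\bL$ be connected reductive with rational pinning $\cP$, and let $\cX$ be
an $\bL_\ad^F$-orbit of cuspidal characters of $L$. The global normalization
determines a representation $V(\cP,\cX)$ with character in $\cX$ and, for each
pinned isomorphism $\sigma$, a linear isomorphism
$V(\sigma)\colon V(\cP,\cX)\to V(\sigma\cP,{}^\sigma\cX)$, such that
\[
 V(\sigma)\,l=\sigma(l)\,V(\sigma)\quad(l\in L),\qquad
 V(\sigma'\sigma)=V(\sigma')V(\sigma).
\]
For any $\bD$ as in Section~\ref{sec:notation}, $V(\cP,\cX)$ occurs exactly
once in each irreducible representation of $L\rtimes D$ lying over $\cX$.
\end{theorem}

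For a graded vector space $E$ put
$\det E=\bigotimes_i(\bigwedge^{\rm top}E^i)^{(-1)^i}$. A scalar $b$ acts on
$\det E$ by $b^{e(E)}$, where $e(E)$ is the Euler characteristic.

\begin{lemma}[Cancellation of scalars]\label{lem:det}
Let $\G$ be pinned, let $E$ afford $\tau\in\Irr(G)$, and let $\HH$ be a
finite-dimensional graded $G$-module with $(U_0,\psi)$-eigenspace $\HH^\psi$.
Assume that $e(\Hom_G(E,\HH))=\varepsilon=\pm1$ and $e(\HH^\psi)=1$. Then
\[
 V(\tau,\HH)=E\otimes\bigl(\det\Hom_G(E,\HH)\bigr)^{\varepsilon}
   \otimes\bigl(\det\HH^\psi\bigr)^{-1}
\]
affords $\tau$ and is independent of $E$ up to canonical isomorphism.

Let $\beta\colon\HH\to\HH'$ be a graded isomorphism with
$\beta g=\zeta(g)\sigma(g)\beta$, where $\sigma$ is pinned and $\zeta$ is a
linear character trivial on $U_0$. Define $\tau'$ by
$\tau=\zeta\cdot(\tau'\circ\sigma)$. Then $\beta$ induces an isomorphism
$V(\tau,\HH)\to V(\tau',\HH')$ obeying the same rule. It is compatible with
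composition, and does not change when $\beta$ is multiplied by a scalar.
\end{lemma}
\begin{proof}
Choose an isomorphism $\iota\colon E\to E'$ obeying the rule; it is unique up
to a scalar. On the three tensor factors use the maps induced by $\iota$, by
$f\mapsto\beta f\iota^{-1}$ and by $\beta$. Multiplying $\iota$ by $b$
multiplies the result by $b\cdot b^{-\varepsilon^2}=1$. Multiplying $\beta$
by $b$ multiplies it by $b^{\varepsilon^2}\cdot b^{-1}=1$. The case
$\beta=1$ gives the independence of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Take $\bD=\bT_\ad$, and apply Section~\ref{sec:shifts} to
$\G=\bL\rtimes\bD$. This group is functorial for pinned isomorphisms. The
characters $\tau$ of $G$ over $\cX$ are cuspidal and form one orbit under
twisting by $D^*$. Fix one of them, say $\tau\in\E(G,s)$, and put
$u=j_s(\tau)$.

\smallskip\emph{Step 1: the test loops.}
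Let $\lambda$ run through the $W$-orbit corresponding to $s$. Let
$w_\lambda\colon F\lambda\to\lambda$ be the minimal loop, and put
$F_\lambda(v)=w_\lambda F(v)w_\lambda^{-1}$ for $v\in W_\lambda$. Minimal
arrows identify the pairs $(W_\lambda,F_\lambda)$ with one another. Duality
gives a canonical anti-isomorphism of $W_\lambda$ with the Weyl group of
$\bH=C_{\G^*}(s)$. It preserves simple reflections and takes $F_\lambda$ to
$F^{-1}$. The pair $(\bT_w,\theta)$ attached to the loop $w=vw_\lambda$ is
dual to $(\bS,s)$, where $\bS\subset\bH$ has type $v$.

Write $W_\lambda=\prod_iW_i$ according to the $F$-simple factors of
$\bH_\ad$. The components of $u$ are cuspidal, so the normalization gives an
$F_\lambda$-orbit $\cO_i\subset W_i$, say of size $h_i$. Let $\Lambda(\tau)$
be the set of loops $vw_\lambda$ with $v=(v_i)\in\prod_i\cO_i$, for all
$\lambda$. By \eqref{eq:euler}, Theorem~\ref{thm:cc}(a) and \eqref{eq:GG},
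Lemma~\ref{lem:det} applies to $\HH_w$ for each $w\in\Lambda(\tau)$. Put
$V_w=V(\tau,\HH_w)$. On these spaces the maps $c_x$, $t_z$ and $\sigma_*$ are
well defined, and the relations of Lemma~\ref{lem:shift} are equalities.

\smallskip\emph{Step 2: identifying the spaces $V_w$.}
The shifts by minimal arrows change $\lambda$ and preserve $v$. By
Lemma~\ref{lem:shift}(a) they form a transitive system. Let $f_i$ be the shift
of $vw_\lambda$ by $v_i$. It preserves $\lambda$ and replaces $v_i$ with
$F_\lambda(v_i)$. Apply Lemma~\ref{lem:shift}(a) to $v_iv_j=v_jv_i$ for
$i\neq j$, and to $v_ix=x(x^{-1}v_ix)$ for minimal $x$. It shows that the
$f_i$ commute with each other and with the minimal shifts.

By Schur's lemma $f_i^{h_i}$ acts on $V_w$ by a scalar $\mu_i$. By the
commutation just proved, $\mu_i$ does not depend on $w$. The operators
$\mu_i^{-1/h_i}f_i$ therefore define an action of
$\prod_i\mathbb Z/h_i$, and this group is simply transitive on
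$\prod_i\cO_i$. Together with the minimal shifts, they give a transitive
system of $G$-isomorphisms between all the $V_w$. Let $V_\tau$ be the space of
families in $\prod_wV_w$ compatible with this system. It affords $\tau$.

\smallskip\emph{Step 3: descent to $L$.}
By Theorem~\ref{thm:cc}(d) and Definition~\ref{def:norm}, twisting by
$z\in D^*$ carries $\Lambda(\tau)$ to $\Lambda(\tau\otimes\hat z)$, and a
pinned $\sigma$ carries it to $\Lambda({}^\sigma\tau)$. The maps $t_z$ and
$\sigma_*$ respect minimal shifts and permute the $f_i$, so they preserve the
corresponding numbers $h_i$ and $\mu_i$. They thus induce maps
$V_\tau\to V_{\tau\otimes\hat z}$ and $V_\tau\to V_{{}^\sigma\tau}$ satisfying
the same relations. In particular $D^*$ acts on $\bigoplus_\tau V_\tau$,
commuting with $L$. Define
\[
 V(\cP,\cX)=\Bigl(\bigoplus_{\tau\text{ over }\cX}V_\tau\Bigr)^{D^*},
 \qquad V(\sigma)=\sigma_* .
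\]

Let $Z\subset D^*$ be the stabilizer of $\tau$, so that
$V(\cP,\cX)\simeq V_\tau^Z$. Decompose $\End_L(V_\tau)$ into eigenspaces for
$G/L$. By Schur's lemma these are the lines $\C t_z$ with $z\in Z$. Hence
$\End_L(V_\tau)=\C[Z]$. It follows that $V_\tau$ is multiplicity-free over
$L$ and that $V_\tau^Z$ is one of its irreducible constituents. For a general
$\bD$, the kernel of $D\to T_\ad$ is central. So an irreducible
representation of $L\rtimes D$ is inflated from $L\rtimes T_\ad$ after a
twist by a character of $D$. This proves the last assertion.
\end{proof}

\begin{corollary}[Unipotent models]\label{cor:unip}
Each cuspidal unipotent character $u$ of a connected reductive group $\bC$ has
a model $V_u$ that is functorial for all isomorphisms, and on which $\Ad(c)$
acts as $c$ for every $c\in C$.
\end{corollary}
\begin{proof}
Unipotent characters come from the adjoint group, so we may assume that $\bC$
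is adjoint. Then $C$ acts simply transitively on the rational pinnings. The
maps
\[
 c^{-1}\circ V(\Ad c)\colon V(\cP,\{u\})\longrightarrow V(\Ad(c)\cP,\{u\})
\]
are $C$-linear and form a transitive system. Let $V_u$ be the space of
compatible families. An isomorphism $\sigma$ acts on such families through
the maps $V(\sigma)$, and for $\sigma=\Ad(c)$ compatibility says that this is
the action of $c$.
\end{proof}

\part{Harish--Chandra induction}\label{part:HC}

\section{Cuspidal data and normalized intertwining operators}
\label{sec:intertwiners}

Now $\G$ is any pinned group, and $\wt\G=\G\rtimes\bD$. We identify $W$ with
the Weyl group of $\G^*$ by matching simple reflections.

A \emph{datum} is a triple $d=(\bL,\tilde s,u)$. Here $\bL$ is a standard
split Levi subgroup, $\tilde s\in\wt L^*$ is semisimple, and
$u=j_{\tilde s}(\tau_d)$ for a cuspidal character
$\tau_d\in\E(\wt L,\tilde s)$. Let $s\in L^*$ be the image of $\tilde s$, let
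$\bP=\bL\bU$ be the standard parabolic, and put
\[
 \bC_d=C_{\bL^*}(s)^\circ,\qquad \bQ_d=C_{\bP^*}(s)^\circ .
\]
Then $\bQ_d$ is a parabolic subgroup of $\bH^\circ$ with Levi factor
$\bC_d=\bH^\circ\cap\bL^*$. By Theorem~\ref{thm:cc}(c), $u$ is cuspidal and
the centres of $\bC_d$ and $\bL^*$ have the same maximal split torus. In
particular $\bC_d$ determines $\bL^*$. Call a wall $\bM$ of $\bL$
\emph{regular} if $C_{\bM^*}(s)^\circ=\bC_d$, and \emph{singular} otherwise.
The singular walls correspond to the walls of $\bC_d$ in $\bH^\circ$.

A \emph{transporter} $g\colon d\to d'$ is an element of $G^*$ conjugating
$(\bL^*,s,u)$ to $(\bL'^*,s',u')$. The coset $gL^*$ represents a unique
$y_g\in W^F$ taking the simple roots of $\bL$ to those of $\bL'$. Define
$z_g\in D^*$ by ${}^g\tilde s=z_g\tilde s'$. Both $y_g$ and $z_g$ are
multiplicative in $g$. Whenever $y\in W^F$ takes the simple roots of $\bL$ to
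those of $\bL'$, the map $\Ad(n_y)\colon\wt\bL\to\wt\bL'$ is pinned, by
\eqref{eq:Tits1}. Theorem~\ref{thm:cc}(d) therefore gives
\begin{equation}\label{eq:transport}
 {}^{n_y}\tau_d=\tau_{d'}\otimes\hat z
 \iff (y,z)=(y_g,z_g)\text{ for some transporter }g\colon d\to d'.
\end{equation}

Let $N(y)$ be the set of walls of $\bL$ separating $\bP$ from
$n_y^{-1}\bP'n_y$. Call $g$ \emph{positive} if ${}^g\bQ_d=\bQ_{d'}$.
Equivalently, all walls in $N(y_g)$ are regular. By Theorem~\ref{thm:unip},
every transporter becomes positive after right multiplication by an element
of $N_{H^\circ}(\bC_d)$, and this does not change $z_g$.

Let $\cX_d$ be the set of constituents of $\tau_d|_L$. Let $V_d$ be a
representation affording $\tau_d$ and containing $V(\cP_L,\cX_d)$ as an
$L$-submodule. By multiplicity one it is unique up to unique isomorphism. Put
\[
 X_d=\C[G]e_U\otimes_LV_d .
\]
This is the restriction to $G$ of the $\wt G$-module $R_{\wt L}^{\wt G}V_d$.
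Say that a linear isomorphism $S\colon V_d\to V_{d'}$ has \emph{type} $(y,z)$
if $S\,l=\hat z(l)\,{}^{n_y}l\,S$ for $l\in\wt L$. It defines
\[
 A(y,S)\colon X_d\to X_{d'},\qquad
 x\otimes v\longmapsto xn_y^{-1}e_{U'}\otimes Sv ,
\]
and this operator satisfies
\begin{equation}\label{eq:degree}
 A(y,S)\circ\tilde a=\hat z(\tilde a)\ \tilde a\circ A(y,S)
 \qquad(\tilde a\in\wt G).
\end{equation}

For a wall $\bM$ put $t_\bM=\prod\alpha^\vee(-1)$, the product over the roots
of $\bU\cap\bM$. This set of roots is stable under $F$ and under the Weyl
group of $\bL$. So $t_\bM\in Z(\bL)^F$, and it acts on $V_d$ by a sign
$\omega_d(t_\bM)$. Define
\[
 \kappa_\bM=\omega_d(t_\bM)\,|U\cap M| .
\]
This number does not depend on the side of the wall on which $\bP$ lies, and
it is preserved by transporters.

\begin{lemma}[Product formula]\label{lem:product}
Let $S\colon V_d\to V_{d'}$ and $S'\colon V_{d'}\to V_{d''}$ have types
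$(y,z)$ and $(y',z')$. Then $S'S$ has type $(y'y,z'z)$. If all walls in
$\mathcal C=N(y)\cap y^{-1}N(y')$ are regular, then
\[
 A(y',S')A(y,S)=\prod_{\bM\in\mathcal C}\kappa_\bM^{-1}\cdot A(y'y,S'S).
\]
\end{lemma}
\begin{proof}
For $F$-stable parabolics $\bP_i=\bL\bU_i$ write $e_i=e_{U_i}$. Let $I_{ji}$
be the map $x\otimes v\mapsto xe_j\otimes v$ from $\C[G]e_i\otimes_LV_d$ to
$\C[G]e_j\otimes_LV_d$. Suppose that the walls separating $\bP_2$ from both
$\bP_1$ and $\bP_3$ are regular. We claim that
\begin{equation}\label{eq:I}
 I_{32}I_{21}=\prod_\bM|U\cap M|^{-1}\cdot I_{31},
\end{equation}
the product being over those walls.

If there is no such wall, then $U_2=(U_2\cap U_1)(U_2\cap U_3)$, so
$e_1e_2e_3=e_1e_3$.

Next let $\bP_3=\bP_1$ be separated from $\bP_2$ by a single regular wall
$\bM$. The operator $I_{12}I_{21}$ is induced from $M$, so we may assume
$\G=\bM$. By Theorem~\ref{thm:cc}(b), $R_{\wt L}^{\wt M}V_d$ is irreducible.
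Thus the operator is a scalar. It sends $e_1\otimes v$ to
$|U_2|^{-1}\sum_{x\in U_2}e_1xe_1\otimes v$. As $U_2\cap P_1=1$, only $x=1$
contributes to the summand supported on $P_1$. The scalar is therefore
$|U_2|^{-1}$.

In general, use the first case to factor $I_{32}$ along a minimal gallery,
and compose with $I_{21}$ one step at a time. A step moving away from $\bP_1$
is covered by the first case. If a step from $\bP_a$ to $\bP_b$ moves towards
$\bP_1$, its wall $\bM$ is one of those in \eqref{eq:I}, and
$I_{ba}I_{a1}=I_{ba}I_{ab}I_{b1}=|U\cap M|^{-1}I_{b1}$. This proves the claim.

Apply it to $\bP_1=\bP$, $\bP_2=n_y^{-1}\bP'n_y$ and
$\bP_3=n_{y'y}^{-1}\bP''n_{y'y}$. The walls in question are those of
$\mathcal C$. We find that $A(y',S')A(y,S)$ sends $x\otimes v$ to
\[
 \prod_{\bM\in\mathcal C}|U\cap M|^{-1}\cdot
 x\,(n_{y'}n_y)^{-1}e_{U''}\otimes S'Sv .
\]
By \eqref{eq:Tits2}, $n_{y'}n_y=n_{y'y}\prod_{\bM\in\mathcal C}t_\bM$. The
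elements $t_\bM$ are central in $\wt L$. This gives the type of $S'S$ and
supplies the signs $\omega_d(t_\bM)$.
\end{proof}

Let $g\colon d\to d'$ be a positive transporter. By \eqref{eq:transport} there
is a map of type $(y_g,z_g)$, unique up to a scalar. By multiplicity one it
carries $V(\cP_L,\cX_d)$ to $V(\cP_{L'},\cX_{d'})$. Let $S_g$ be the multiple
that restricts to $V(\Ad n_{y_g})$, and define
\begin{equation}\label{eq:Theta}
 \Theta_g=\prod_{\bM\in N(y_g)}\kappa_\bM^{1/2}\cdot A(y_g,S_g).
\end{equation}

\begin{proposition}\label{prop:cocycle}
For composable positive transporters, $\Theta_{g'}\Theta_g=\Theta_{g'g}$. If
$d'=d$ and $g\in C_d$, then $\Theta_g=1$. In particular each $\Theta_g$ is
invertible.
\end{proposition}
\begin{proof}
Write $y=y_g$ and $y'=y_{g'}$. On $\bL$ we have
$\Ad(n_{y'})\Ad(n_y)=\Ad(n_{y'y})$. Hence $S_{g'}S_g=S_{g'g}$, by
Theorem~\ref{thm:model}. The set $N(y'y)$ is the symmetric difference of
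$N(y)$ and $y^{-1}N(y')$. Each wall in their intersection is regular and
contributes $\kappa_\bM^{1/2}$ twice. This cancels the factor in
Lemma~\ref{lem:product}. For $g\in C_d$ we have $y_g=1$ and $z_g=1$.
\end{proof}

\section{The two endomorphism algebras}\label{sec:algebras}

Fix a datum $d$. On the dual side use Corollary~\ref{cor:unip} to form
\[
 Y_d^\circ=\C[H^\circ]\otimes_{Q_d}V_u,\qquad
 Y_d=\Ind_{H^\circ}^HY_d^\circ=\C[H]\otimes_{Q_d}V_u .
\]
Put $W_d=N_{H^\circ}(\bC_d)/C_d$. A transporter $d\to d$ has $z_g=1$ exactly
when it lies in $H^\circ$. So by \eqref{eq:transport} and
Theorem~\ref{thm:unip}, the map $g\mapsto y_g$ identifies $W_d$ with
$W(\tau_d)$. This group is generated by the reflections in the singular
walls, and $\bP$ and $\bQ_d$ determine the same simple reflections. Applying
Theorem~\ref{thm:cc}(a),(b) inside each singular wall shows that $\tau_d$ and
$u$ have the same parameters $q_r>1$. By Theorem~\ref{thm:HL}, one
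Iwahori--Hecke algebra $\sH_d$ is thus canonically identified with both
\[
 \End_{\wt G}(X_d)\qquad\text{and}\qquad\End_{H^\circ}(Y_d^\circ).
\]

Let $K_d$ be the group of positive transporters $d\to d$, modulo $C_d$. It
embeds in $H/H^\circ$, and it permutes the simple reflections of $W_d$ and
their parameters. Put
\[
 \sA_d=\sH_d\rtimes K_d .
\]
A positive transporter $g\colon d\to d'$ induces an isomorphism
$\sA_d\to\sA_{d'}$, by $T_r\mapsto T_{{}^gr}$ and $k\mapsto{}^gk$. It also
induces $g_*\colon V_u\to V_{u'}$, by Corollary~\ref{cor:unip}, and hence
\[
 \gamma_g\colon Y_d\to Y_{d'},\qquad h\otimes v\longmapsto{}^gh\otimes g_*v .
\]
For $k\in K_d$ put $\Theta_k^*(h\otimes v)=hk^{-1}\otimes k_*v$. This does not
depend on the representative of $k$, since $c_*$ is the action of $c$ for
$c\in C_d$.

\begin{proposition}[A common crossed product]\label{prop:end}\leavevmode
\begin{enumerate}
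\item The operators $T_r$ and $\Theta_k$ identify $\sA_d$ with $\End_G(X_d)$.
The operators $T_r$ and $\Theta_k^*$ identify $\sA_d$ with $\End_H(Y_d)$.
\item For a positive transporter $g$, conjugation by $\Theta_g$ and
conjugation by $\gamma_g$ both induce the above isomorphism
$\sA_d\to\sA_{d'}$.
\item If $X_d$ and $X_{d'}$ have a common $G$-constituent, there is a positive
transporter $d\to d'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $y=y_g$, let $r$ be a simple reflection of $W_d$, and put $r'=yry^{-1}$.
Let $S$ have type $(r,1)$. The walls in $N(y)$ and in $r^{-1}N(y)$ are
regular. By Lemma~\ref{lem:product}, both $A(y,S_g)A(r,S)$ and
$A(r',S_gSS_g^{-1})A(y,S_g)$ are nonzero multiples of $A(yr,S_gS)$. Hence
$\Theta_gT_r\Theta_g^{-1}$ lies on the line of $r'$. It has the eigenvalues
of $T_{r'}$, so it equals $T_{r'}$. With Proposition~\ref{prop:cocycle}, this
gives a homomorphism $\sA_d\to\End_G(X_d)$ and proves (b) for $\Theta_g$.

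The space $\Hom_G(X_d,X_{d'})$ is the direct sum of its eigenspaces for
$\wt G/G$, namely the spaces $\Hom_{\wt G}(X_d,X_{d'}\otimes\hat z)$ for
$z\in D^*$. If such a space is nonzero, the cuspidal pairs $(\wt L,\tau_d)$
and $(\wt L',\tau_{d'}\otimes\hat z)$ are conjugate. By
\eqref{eq:transport}, $z=z_g$ for some transporter $g$, which we may take
positive. This proves (c). As $\Theta_g$ is invertible, \eqref{eq:degree}
shows that the eigenspace is $\Theta_g\sH_d$. Since $k\mapsto z_k$ is
injective on $K_d$, we obtain
$\End_G(X_d)=\bigoplus_{k\in K_d}\Theta_k\sH_d$.

On the dual side, $\gamma_g$ is transport of structure. It carries $T_r$ to
$T_{{}^gr}$ and $\Theta_k^*$ to $\Theta^*_{{}^gk}$. The operators
$\Theta_k^*=k^{-1}\gamma_k$ are multiplicative in $k$, so we obtain a
homomorphism $\sA_d\to\End_H(Y_d)$. By Frobenius reciprocity,
\[
 \End_H(Y_d)=\bigoplus_{h\in H/H^\circ}
 \Hom_{H^\circ}(Y_d^\circ,\,h^{-1}\otimes Y_d^\circ).
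\]
If a summand is nonzero, uniqueness of cuspidal support shows that the coset
$h$ contains an element fixing $(\bC_d,u)$. It then contains a positive
transporter $k$, and the summand is $\Theta_k^*\sH_d$.
\end{proof}

For a simple $\sH_d$-module $\phi$, let $\tilde\rho_\phi\in\Irr(\wt G)$ and
$u_\phi\in\Uch(H^\circ)$ be the corresponding constituents of $X_d$ and
$Y_d^\circ$. Theorem~\ref{thm:cc}(b) gives $j_{\tilde s}(X_d)=Y_d^\circ$. So
$j_{\tilde s}(\tilde\rho_\phi)=u_{\Pi\phi}$ for a permutation $\Pi$ of the
labels. By Theorems~\ref{thm:HL} and~\ref{thm:cc}(a),
\begin{equation}\label{eq:deg}
 \frac{\tilde\rho_\phi(1)}{u_\phi(1)}=\frac{\dim X_d}{\dim Y_d^\circ}
 =\frac{|G|_{p'}}{|H^\circ|_{p'}},\qquad\text{and hence}\qquad
 c_{\Pi\phi}=c_\phi .
\end{equation}
The next lemma is needed only for the scalar-product formula.

\begin{lemma}[Comparison of labels]\label{lem:labels}
The characters $u_\phi$ and $u_{\Pi\phi}$ have equal multiplicities in every
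$R_\bS^{\bH^\circ}(1)$.
\end{lemma}
\begin{proof}
Regard the labels as characters of $W_d$ by Tits deformation, which respects
restriction to parabolic subgroups. By Theorem~\ref{thm:unip} it suffices to
show that, on each irreducible component of $W_d$, the factors of $\phi$ and
$\Pi\phi$ are equal or form an exceptional pair. We argue by induction on the
rank of $W_d$.

Let $W_I$ be a proper standard parabolic subgroup of $W_d$. Choose a
cocharacter $\xi$ of the split centre of $\bL^*$, in the closed chamber of
$\bQ_d$, whose stabilizer is $W_I$. A generic point of that chamber near $\xi$
defines a parabolic of $\G^*$ with Levi factor $\bL^*$. An element of $G^*$
making this pair standard is a positive transporter, with $z_g=1$, to a
conjugate datum. By Proposition~\ref{prop:end}(b) it respects $\Pi$. We may
thus assume that the centralizer $\bM^*$ of $\xi$ is standard. Then $d$ is
also a datum for $\bM$, with Weyl group $W_I$, and its generators $T_r$ induce
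those for $\G$. Let $\Pi_I$ be its permutation. Theorem~\ref{thm:cc}(b) and
\eqref{eq:mult} give
\[
 (\Pi\phi)|_{W_I}=\Pi_I(\phi|_{W_I}).
\]

If $W_d$ is reducible, apply this to its components. In rank one, the Schur
elements $1+q_r$ and $1+q_r^{-1}$ differ, so $\Pi=1$ by \eqref{eq:deg}. Let
$W_d$ be irreducible of higher rank and not of type $E_8$. By induction every
$\Pi_I$ is trivial, so Theorem~\ref{thm:weyl} applies to $\phi$ and $\Pi\phi$.
In type $G_2$ with parameters $a,b>1$, the two characters of degree two have
Schur elements
\[
 \tfrac2{ab}\bigl(ab\pm\sqrt{ab}+1\bigr)\bigl(a\mp\sqrt{ab}+b\bigr)
\]
by \cite[8.3.4]{GP}. These differ by $4(a-1)(b-1)/\sqrt{ab}\neq0$, so $\Pi$
does not exchange them.

In type $E_8$, change the sign of the square root of the parameter in the
generic Hecke algebra. This gives an involution $\iota$ of the characters of
$W_d$ and of its parabolic subgroups, compatible with restriction. It
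exchanges the members of each exceptional pair and fixes all other characters
\cite[\S\S9.2--9.3]{GP}. By induction $\Pi_{E_7}=\iota^e$ for some
$e\in\{0,1\}$, and the other $\Pi_I$ are trivial. Now apply
Theorem~\ref{thm:weyl} to $\phi$ and $\iota^e\Pi\phi$.
\end{proof}

\section{The simultaneous correspondence}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Definition.}
For a datum $d$ and a simple $\sA_d$-module $E$, let $\rho_E\in\E(G,s)$ and
$\pi_E\in\Uch(H)$ be the corresponding constituents of $X_d$ and $Y_d$. Set
\[
 J^G_{s,\cP}(\rho_E)=\pi_E .
\]
Every irreducible character of $G$ lies under one of $\wt G$, and so occurs
in some $X_d$. By Proposition~\ref{prop:end}(b),(c), the $G^*$-class of
$(s,\pi_E)$ depends only on $\rho_E$.

Conversely, let $\pi\in\Uch(H)$. The cuspidal supports $(\bC,u)$ of the
constituents of $\pi|_{H^\circ}$ form one $H$-class. Let $\bL^*$ be the
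centralizer in $\G^*$ of the maximal split central torus of $\bC$. Then
$C_{\bL^*}(s)^\circ=\bC$, and the condition of Theorem~\ref{thm:cc}(c) holds.
Conjugating $\bL^*$ to a standard Levi subgroup and lifting $s$, we obtain a
datum $d$ with $\pi$ in $Y_d$. Any two such data are related by a transporter,
and hence by a positive one. We thus have a bijection from $\Irr(G)$ to the
$G^*$-classes of pairs $(s,\pi)$. This amounts to a bijection $J^G_{s,\cP}$
for every $s$.

The result does not depend on $\bD$. Indeed, $\G\rtimes\bT_\ad$ is the
quotient of $\G\rtimes\bD$ by a central torus, and we may choose all lifts
$\tilde s$ in its dual. By Theorem~\ref{thm:cc}(d), the modules $V_d$ are then
inflated from this quotient, and $X_d$, $T_r$ and $\Theta_k$ are unchanged.
So $J^G_{s,\cP}$ depends only on the pinned group and the normalization.

\smallskip\emph{Proof of} (i).
The inherited pinning is defined by conjugating $\bM\subset\bP$ to a standard
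pair, so we may assume that the pair is standard. The map from the adjoint
torus of $\G$ to that of $\bM$ forgets some of the simple root coordinates.
Its kernel is a torus, so the same $\bD$ serves for $\G$ and $\bM$. Each
character in $\E(M,s)$ occurs in $X_d^M$ for a datum $d$ of $\bM$. After
conjugating $s$ in $M^*$, we may assume that $d$ has parameter $s$.

Now $d$ is also a datum for $\G$. The group $\bP_H$ is the product of $\bH_M$
with the centralizer of $s$ in the unipotent radical of $\bP^*$, which is
connected. Hence
\[
 X_d^G=R^G_{M\subset P}X_d^M,\qquad
 Y_d^G=R^H_{H_M\subset P_H}Y_d^M,\qquad K_d^M\subset K_d^G ,
\]
and $W_d^M$ is a standard parabolic subgroup of $W_d^G$. Induction carries the
operator $A(y,S)$ for $\bM$ to the operator $A(y,S)$ for $\G$. It therefore
carries $T_r$ to $T_r$, since $T_r$ is determined by its line. For
$k\in K_d^M$, the objects $n_{y_k}$, $S_k$, $N(y_k)$ and the numbers $\kappa$
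in \eqref{eq:Theta} are the same for the two groups. So induction carries
$\Theta_k$ to $\Theta_k$. On the dual side it likewise preserves $T_r$ and
$\Theta_k^*$. Both inductions thus give the same homomorphism
$\sA_d^M\to\sA_d^G$, and (i) follows from \eqref{eq:mult}. These homomorphisms
compose along chains of Levi subgroups, which gives induction in stages.

\smallskip\emph{Proof of} (ii).
By \eqref{eq:mult}, both $\ip{\Res^{\wt G}_G\tilde\rho_\phi}{\rho_E}$ and
$\ip{\Ind_{H^\circ}^Hu_\phi}{\pi_E}$ equal $[E:\phi]$. Thus
\begin{equation}\label{eq:resind}
 J^G_{s,\cP}\bigl(\Res_G^{\wt G}\tilde\rho_\phi\bigr)=\Ind_{H^\circ}^Hu_\phi .
\end{equation}
The constituents of $\Res\tilde\rho_\phi$ all have the same degree. So do
those of $\Ind u_\phi$, because $H/H^\circ$ is abelian. Choosing $\phi$ with
$[E:\phi]\neq0$ and using \eqref{eq:deg}, we get
\[
 \frac{\rho_E(1)}{\pi_E(1)}=\frac{\tilde\rho_\phi(1)}{[H:H^\circ]\,u_\phi(1)}
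 =\frac{|G|_{p'}}{|H|_{p'}},
\]
since $H/H^\circ$ embeds in the $p'$-group $D^*$.

Next combine \eqref{eq:resind} and Lemma~\ref{lem:labels} over all
Harish--Chandra series in $\E(\wt G,\tilde s)$. This gives
$J^G_{s,\cP}\circ\Res=\Ind\circ\,\Pi^{-1}\circ j_{\tilde s}$, where $\Pi$ is
now a permutation of $\Uch(H^\circ)$ that fixes every $R_\bS^{\bH^\circ}(1)$.
Let $\wt\bS$ be the preimage of $\bS$ in $\wt\G^*$. The character
$R_\bS^\G(s)$ is the restriction of $R_{\wt\bS}^{\wt\G}(\tilde s)$. By
Theorem~\ref{thm:cc}(a), therefore,
\[
 J^G_{s,\cP}\bigl(R_\bS^\G(s)\bigr)
 =\epsilon_\G\epsilon_{\bH^\circ}\Ind_{H^\circ}^HR_\bS^{\bH^\circ}(1).
\]
Comparing coefficients gives the scalar-product formula.

\smallskip\emph{Proof of} (iii).
Take $\bD=\bT_\ad$, so that a pinned isomorphism $\sigma$ extends to $\wt\G$.
By Theorem~\ref{thm:cc}(d), $\sigma^\vee$ carries a datum $d$ to a datum $d'$
with $\tau_{d'}={}^\sigma\tau_d$. The map $V(\sigma|_\bL)$ extends uniquely to
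an intertwiner $V_d\to V_{d'}$. This carries $S_k$ to $S_{\sigma^\vee k}$, by
Theorem~\ref{thm:model} and the identity
$\sigma\circ\Ad(n_y)=\Ad(n_{\sigma y})\circ\sigma$. Also
$\kappa_{\sigma\bM}=\kappa_\bM$. So the induced map $X_d\to X_{d'}$ carries
$T_r$ to $T_{\sigma r}$ and $\Theta_k$ to $\Theta_{\sigma^\vee k}$. By
Corollary~\ref{cor:unip}, $\sigma^\vee$ gives a map $Y_d\to Y_{d'}$ with the
same effect on $T_r$ and $\Theta_k^*$. Both maps induce the same isomorphism
$\sA_d\to\sA_{d'}$, whence
\[
 J_{\sigma^\vee s,\sigma\cP}({}^\sigma\rho)={}^{\sigma^\vee}J_{s,\cP}(\rho).
\]

\smallskip\emph{Proof of} (iv).
Write $\chi=\chi_{a,s}$, and let $E\otimes\chi^{-1}$ be the module $E$ with
the action of each $k\in K_d$ multiplied by $\chi(k)^{-1}$. By
\eqref{eq:degree} and \eqref{eq:chi},
$\Theta_k\,\tilde a=\chi(k)^{-1}\tilde a\,\Theta_k$, and $\tilde a$ commutes
with $\sH_d$. Composition with $\tilde a$ maps $\Hom_G(\rho,X_d)$ onto
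$\Hom_G({}^a\rho,X_d)$. Hence ${}^a\rho_E=\rho_{E\otimes\chi^{-1}}$.

On $Y_d$ put $m(h\otimes v)=\chi(h)^{-1}h\otimes v$. Then
$\Theta_k^*\,m=\chi(k)^{-1}m\,\Theta_k^*$, and $m$ commutes with $\sH_d$.
Composition with $m$ maps $\Hom_H(\pi,Y_d)$ onto
$\Hom_H(\pi\otimes\chi,Y_d)$. Hence
$\pi_E\otimes\chi=\pi_{E\otimes\chi^{-1}}$. We conclude that
\[
 J^G_{s,\cP}({}^a\rho)=J^G_{s,\cP}(\rho)\otimes\chi_{a,s}.
\]
Finally, $\Ad(a)$ is a pinned isomorphism from $(\G,\cP)$ to $(\G,\Ad(a)\cP)$
which induces the identity on the dual group. By (iii),
\[
 J^G_{s,\Ad(a)\cP}(\rho)=J^G_{s,\cP}\bigl({}^{a^{-1}}\rho\bigr)
 =J^G_{s,\cP}(\rho)\otimes\chi_{a,s}^{-1}.\qedhere
\]
\end{proof}

\end{document}
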